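\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\mocsp}{\textsf{Max-OCSP}}
\newcommand{\mas}{\textsf{MAS}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vzero}{\mathbf{0}}
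\newcommand{\vone}{\mathbf{1}}
\newcommand{\vpi}{\boldsymbol{\pi}}
\newcommand{\vsigma}{\boldsymbol{\sigma}}

\title{A short proof of the streaming approximation resistance\\ of every ordering CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An ordering constraint satisfaction problem (OCSP) asks for an ordering of $n$ variables that satisfies as many constraints as possible, where each constraint restricts the relative order of a few variables. Singer, Sudan, and Velusamy proved that for every OCSP, single-pass streaming algorithms need $\Omega(n)$ space to beat the approximation ratio of a random ordering. Their proof goes through CSPs over finite alphabets and an expansion property of random hypergraphs. It also imports a linear communication lower bound whose proof takes a separate paper.

We give a short, self-contained proof of the same theorem, including the linear space bound. In place of the communication lower bound, we prove a one-line recurrence for a generating function of Fourier coefficients by comparing even moments. In place of the expansion argument, we count acyclic orientations. Apart from the basic identities of Fourier analysis, the only result we quote is Hoeffding's inequality.
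\end{abstract}

\section{Introduction}

This paper gives a short proof that ordering constraint satisfaction problems have no nontrivial streaming approximations in sublinear space. The next three subsections fix the terms, and the result and its history follow.

\subsection{Orderings and constraint satisfaction problems}

Write $[n]=\{1,\dots,n\}$. An \emph{ordering} of $n$ variables is a permutation $\vsigma=(\sigma_1,\dots,\sigma_n)\in\sym_n$, where $\sigma_j$ is the position of variable $j$. For distinct integers $a_1,\dots,a_k$, let $\ord(a_1,\dots,a_k)\in\sym_k$ be the permutation whose entries are in the same relative order. For a vector $\vb$ of length $n$ and a tuple $\vj=(j_1,\dots,j_k)$ of indices, put $\vb|_{\vj}=(b_{j_1},\dots,b_{j_k})$.

An \emph{ordering predicate} is a function $\Pi:\sym_k\to\{0,1\}$ that is not identically zero.\footnote{This convention is implicit in \cite{SSV21}, where the proof begins by fixing an accepted permutation. It is necessary, since the problem defined by the zero predicate is solved by outputting $0$.} A \emph{constraint} consists of a predicate $\Pi$ and a tuple $\vj$ of $k$ distinct variables, and $\vsigma$ \emph{satisfies} it if $\Pi(\ord(\vsigma|_{\vj}))=1$. For a finite family $\cF$ of predicates, an instance $\Psi$ of $\mocsp(\cF)$ is a nonempty list of constraints with predicates in $\cF$. Its \emph{value} $\val_\Psi$ is the largest fraction of the list satisfied by one ordering. When $\cF=\{\Pi\}$ we write $\mocsp(\Pi)$ and identify a constraint with its tuple.

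Two standard examples are \emph{maximum acyclic subgraph} ($\mas$), whose predicate accepts only $(1,2)$, and \emph{maximum betweenness}, whose predicate accepts $(1,2,3)$ and $(3,2,1)$.

\subsection{Approximability}

A randomized algorithm is a \emph{$\beta$-approximation} if, on every instance $\Psi$, its output lies in $[\beta\cdot\val_\Psi,\val_\Psi]$ with probability at least $2/3$. Let $\rho(\Pi)$ be the fraction of $\sym_k$ that $\Pi$ accepts, and let $\rho(\cF)=\min_{\Pi\in\cF}\rho(\Pi)$. A random ordering shows that every instance has value at least $\rho(\cF)$, so the constant output $\rho(\cF)$ is a $\rho(\cF)$-approximation. The problem is \emph{approximation resistant} for a class of algorithms if the class contains no $(\rho(\cF)+\epsilon)$-approximation for any $\epsilon>0$.

\subsection{Streaming algorithms}

A single-pass streaming algorithm with \emph{space} $s$ has at most $2^s$ states and reads the constraints one at a time. Each new state is a randomized function of the old state and the current constraint, and the output is a randomized function of the last state. We assume nothing about running time or uniformity. Granting the algorithm a free random string or a position counter would not affect our result: the string can be fixed by averaging, and the counter takes $O(\log n)$ bits on the streams we use.

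\subsection{Results}

We prove the main theorem of Singer, Sudan, and Velusamy \cite{SSV21}.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cF$ be a finite family of ordering predicates and let $\epsilon>0$. Every single-pass streaming $(\rho(\cF)+\epsilon)$-approximation for $\mocsp(\cF)$ uses $\Omega(n)$ space on instances with $n$ variables.
\end{theorem}

As in \cite{SSV21}, the bound holds already for telling values close to $1$ from values close to $\rho(\cF)$; see Theorem~\ref{thm:single}. Our contribution is the proof, which assumes no earlier lower bound in streaming or communication complexity.

\subsection{Related works}

Guruswami, H{\aa}stad, Manokaran, Raghavendra, and Charikar \cite{GHM+11} showed that the unique games conjecture implies approximation resistance of every OCSP in polynomial time. The first streaming lower bounds for $\mas$ \cite{GVV17,GT19} ruled out ratios above $7/8$ and $3/4$ in $o(\sqrt n)$ space. Theorem~\ref{thm:main} gives the optimal ratio for all OCSPs, and its space bound is tight up to polylogarithmic factors \cite{SSV21}.

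The proof in \cite{SSV21} has two parts. The first compares an OCSP with a ``coarsened'' CSP over a finite alphabet, using the small-set and small-partition expansion of the random instances. The second is a reduction from the \emph{implicit randomized mask detection} (IRMD) game, whose linear communication lower bound is the technical core of a paper by Chou, Golovnev, Sudan, Velingker, and Velusamy \cite{CGS+22}. That paper extends the linear space bound of Kapralov and Krachun \cite{KK19} for Max-Cut, which improved the $\Omega(\sqrt n)$ bound of Kapralov, Khanna, and Sudan \cite{KKS15}. The proofs in \cite{KK19,CGS+22} condition on a typical transcript and show by induction that the hidden assignment remains ``bounded'', meaning that its Fourier $\ell_1$ mass obeys a prescribed bound at each level. They use hypercontractivity and detailed estimates of how a random matching meets a fixed set.

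Recently, Singer, Tulsiani, and Velusamy \cite{STV26} and Fei, Minzer, and Wang \cite{FMW26} derived linear space bounds for finite-alphabet CSPs from arbitrary integrality gaps of the basic linear program. The former also simplify the analysis of \cite{CGS+22}, and the latter also treat several passes. Both build on the framework of \cite{KK19}. Their theorems cover many problems that we do not, but to obtain Theorem~\ref{thm:main} from them one still needs the transfer from finite alphabets to orderings.

\subsection{Techniques}

We use the hard distributions of \cite{SSV21,CGS+22}, with one subsampling step removed. The stream has $T$ rounds. Each round draws a random matching of $k$-tuples and keeps those on which a coloring $\vb\in\Z_q^n$ shows a certain pattern. In the YES distribution all rounds share one coloring, and in the NO distribution each round has its own. The YES instances have value close to $1$ by a shifting argument that we take from \cite{SSV21}. It remains to bound the value of the NO instances and to show that the two distributions look alike.

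\subsubsection{The value of the NO instances}

A fixed ordering does well on a NO instance with probability $e^{-\Omega(Tn)}$, which is too large for a union bound over $n!$ orderings. This is the obstacle that coarsening and expansion overcome in \cite{SSV21}. However, an ordering matters only through the acyclic orientation it induces on a graph of degree less than $kT$. By a classical bound (see \cite{MT84,KS96}), there are at most $(kT)^n$ such orientations, so the union bound works once $T$ is a large constant.

\subsubsection{Indistinguishability}

Regard the probability of being in state $w$ after $t$ rounds as a function $f_{t,w}$ of the shared coloring, and form the generating function
\[
\Phi_t(\theta)=\sum_w\sum_{\vv}|\widehat{f_{t,w}}(\vv)|\,\theta^{|\vv|},
\]
where $|\vv|$ is the Hamming weight. For algorithms with space $\delta^2n$ and for small $\theta$, we prove
\[
\Phi_t(\theta)\le e^{\delta n\theta^2}\bigl(\Phi_{t-1}(C\theta)+\Delta_{t-1}\bigr).
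\]
Here $C$ is a constant, and $\Delta_{t-1}$ is a weighted sum of the coefficients of $\Phi_{t-1}$ that also bounds the advantage gained in round $t$. Informally, the exponential pays for new edges that the algorithm stores, the factor $C$ pays for extending components that it already knows, and $\Delta_{t-1}$ pays for closing a cycle. Iterating the recurrence shows that every $\Delta_t$ is small.

The recurrence is easy to prove because the weight $\theta^{|\vv|}$ factors over the hyperedges of a matching. An inequality for even moments (Lemma~\ref{lem:majorant}) removes the algorithm from the problem and leaves the norm of an explicit product, which we bound one hyperedge at a time.

\subsubsection{Further remarks}

Several ideas here come from Kapralov and Krachun \cite{KK19}: tracking the Fourier $\ell_1$ mass, sorting edges by how they meet the support of a character, and handling high levels by Parseval's identity. The round-by-round comparison of the two distributions goes back to \cite{KKS15}. Lemma~\ref{lem:majorant} combines the duality argument familiar from proofs of the level-$\ell$ inequalities with the majorant property of even moments, due to Hardy and Littlewood \cite{HL35}.

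To our knowledge, the recurrence, its proof through the majorant property, and the use of acyclic orientations for this problem are new. They remove the need for hypercontractivity, boundedness, coarsening, and expansion. Since we sum over all states, we also never condition on a transcript.

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:prelim} collects notation and inequalities. Section~\ref{sec:lower} defines the hard distributions and deduces Theorem~\ref{thm:main} from three lemmas. The two lemmas about values are proved in Section~\ref{sec:values}, and the lemma about indistinguishability in Section~\ref{sec:indist}.

\section{Preliminaries and definitions}\label{sec:prelim}

\subsection{Additional notation}

A \emph{hyperedge} is an ordered $k$-tuple of distinct elements of $[n]$, and a \emph{matching} is a list of pairwise disjoint hyperedges. We write $|\vv|$ for the number of nonzero coordinates of $\vv$ and $\vone$ for the all-ones vector, and we set $0^0=1$. Norms of functions on $\Z_q^n$ refer to the uniform probability measure: $\|P\|_p=(\E|P|^p)^{1/p}$.

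\subsection{Concentration bounds}

Hoeffding's inequality \cite{Hoe63} states that if $Z_1,\dots,Z_d$ are independent, each lies in an interval of length $1$, and each has mean $-\mu<0$, then $\Pr[\sum_i Z_i\ge0]\le e^{-2\mu^2d}$.

We also use the following estimate twice. For a real $y\ge0$ and an integer $d\ge0$,
\begin{equation}\label{eq:binom}
1+\sum_{i\ge2}\binom di y^i\;\le\;e^{dy}-dy\;\le\;e^{(dy)^2}.
\end{equation}
The first step holds term by term. The second holds because $e^z\le1+z+z^2$ for $0\le z\le1$ and $e^z\le e^{z^2}$ for $z\ge1$.

\subsection{Fourier analysis}

The characters of $\Z_q^n$ are $\chi_{\vu}(\vb)=\exp(2\pi\sqrt{-1}\,\langle\vu,\vb\rangle/q)$, and $\widehat g(\vu)=\E[g\,\overline{\chi_{\vu}}]$. The characters are orthonormal, and $fg=\sum_{\vu,\vv}\widehat f(\vv)\,\widehat g(\vu)\,\chi_{\vu+\vv}$. The next lemma is the only way in which the space bound enters the proof.

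\begin{lemma}[Majorant bound]\label{lem:majorant}
Let $g_1,\dots,g_N:\Z_q^n\to[0,1]$ sum to $1$. Let $P=\sum_{\vu}c(\vu)\chi_{\vu}$ with all $c(\vu)\ge0$. For every even integer $p\ge2$,
\[
\sum_{i=1}^N\sum_{\vu}c(\vu)\,|\widehat{g_i}(\vu)|\;\le\;N^{1/p}\,\|P\|_p .
\]
\end{lemma}

\begin{proof}
Write $\widehat{g_i}(\vu)=\zeta_{i,\vu}|\widehat{g_i}(\vu)|$ with $|\zeta_{i,\vu}|=1$, and put $P_i=\sum_{\vu}\zeta_{i,\vu}\,c(\vu)\chi_{\vu}$. The left-hand side equals
\[
\E\sum_i g_i\overline{P_i}\;\le\;\E\max_i|P_i|\;\le\;\Bigl(\sum_i\E|P_i|^p\Bigr)^{1/p}.
\]
Expand $|P_i|^p=P_i^{p/2}\,\overline{P_i}^{\,p/2}$. Every product of characters has expectation $0$ or $1$, so replacing all the phases $\zeta_{i,\vu}$ by $1$ cannot decrease $\E|P_i|^p$. Thus $\E|P_i|^p\le\E|P|^p$ for each $i$.
\end{proof}

\section{The streaming space lower bound}\label{sec:lower}

It suffices to prove a gap version of the theorem for one predicate.

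\begin{theorem}[Main theorem, single-predicate case]\label{thm:single}
Let $\Pi:\sym_k\to\{0,1\}$ be a predicate, let $\rho=\rho(\Pi)$, and let $0<\eta\le(1-\rho)/2$. Suppose that a single-pass streaming algorithm accepts every instance of $\mocsp(\Pi)$ of value at least $1-\eta$, and rejects every instance of value less than $\rho+\eta$, each with probability at least $2/3$. Then it uses $\Omega(n)$ space.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\Pi\in\cF$ with $\rho(\Pi)=\rho(\cF)=\rho$. We may assume $\rho+\epsilon\le1$, since no algorithm has ratio above $1$. Put $\eta=\epsilon/2$. Given a $(\rho+\epsilon)$-approximation, accept when its output is at least $\rho+\eta$. Since $(\rho+\epsilon)(1-\eta)\ge\rho+\eta$, Theorem~\ref{thm:single} applies.
\end{proof}

From now on, fix $\Pi$ and $\eta$ as in Theorem~\ref{thm:single}, together with a permutation $\vpi$ that $\Pi$ accepts. Note that $k\ge2$, because $0<\rho<1$.

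\subsection{Distribution of hard instances}

Set
\begin{equation}\label{eq:params}
q=\lceil k/\eta\rceil,\qquad Q=q^{k-1},\qquad C=8Q,\qquad \alpha=\frac1{25qk^2C^2},\qquad m=\lfloor\alpha n\rfloor .
\end{equation}
A \emph{random matching} is chosen uniformly among the matchings with $m$ hyperedges. For a matching $M$ and a coloring $\vb\in\Z_q^n$, let $M[\vb]$ be the sublist of those $\vj\in M$ with
\[
\vb|_{\vj}\equiv\vpi+c\vone\pmod q\quad\text{for some }c\in\Z_q .
\]
If $M$ is fixed and $\vb$ is uniform, then each hyperedge is kept independently with probability $1/Q$.

\begin{definition}[$\cY$ and $\cN$]
Let $T$ be a positive integer. Choose random matchings $M_1,\dots,M_T$ and uniform colorings $\vb,\vb(1),\dots,\vb(T)\in\Z_q^n$, all independently. The YES and NO distributions on streams of constraints are
\[
\cY:\quad M_1[\vb],\dots,M_T[\vb]\qquad\text{and}\qquad
\cN:\quad M_1[\vb(1)],\dots,M_T[\vb(T)].
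\]
\end{definition}

\subsection{Statement of key lemmas}

\begin{lemma}[$\cY$ has high values]\label{lem:yes}
For every $T$, with probability $1-o(1)$ a stream $\Psi\sim\cY$ is nonempty and has $\val_\Psi\ge1-\eta$.
\end{lemma}

\begin{lemma}[$\cN$ has low values]\label{lem:no}
There is a constant $T$ such that with probability $1-o(1)$ a stream $\Psi\sim\cN$ is nonempty and has $\val_\Psi<\rho+\eta$.
\end{lemma}

\begin{lemma}[$\cY$ and $\cN$ are indistinguishable]\label{lem:indist}
For every $T$ there is $\delta>0$ such that, for all large $n$, the acceptance probabilities on $\cY$ and on $\cN$ of any streaming algorithm with space at most $\delta^2n$ differ by at most $1/10$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:single}}

\begin{proof}
Take $T$ from Lemma~\ref{lem:no}. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the algorithm accepts $\cY$ with probability at least $2/3-o(1)$ and accepts $\cN$ with probability at most $1/3+o(1)$. By Lemma~\ref{lem:indist}, its space exceeds $\delta^2n$ for all large $n$.
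\end{proof}

\section{Bounds on the values of $\cY$ and $\cN$}\label{sec:values}

\subsection{$\cY$ has high values}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
The first round is empty with probability $(1-1/Q)^m=o(1)$. Now fix a nonempty stream and the coloring $\vb$ that produced it. Choose $a\in\Z_q$ uniformly, and sort the variables $j$ by the representative of $b_j+a$ in $[q]$, breaking ties arbitrarily. Each constraint $\vj$ has $\vb|_{\vj}+a\vone\equiv\vpi+d\vone$, where $d$ is uniform in $\{0,\dots,q-1\}$. If $d\le q-k$, then the integers $\pi_i+d$ all lie in $[q]$, so the induced order is $\vpi$ and the constraint is satisfied. The expected fraction of satisfied constraints is therefore at least $1-(k-1)/q\ge1-\eta$.
\end{proof}

\subsection{$\cN$ has low values}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
Condition on the underlying sets of the $mT$ hyperedges of $M_1,\dots,M_T$. Each hyperedge still has a uniformly random internal order and is kept with probability $1/Q$, and all these choices are independent. For an ordering $\vsigma$, put
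\[
Z(\vsigma)=\sum_{\vj\text{ kept}}\bigl(\Pi(\ord(\vsigma|_{\vj}))-\rho-\eta\bigr).
\]
If $Z(\vsigma)<0$ for all $\vsigma$, then the stream is nonempty and has value less than $\rho+\eta$. For fixed $\vsigma$, the $mT$ hyperedges make independent contributions to $Z(\vsigma)$, each lying in $[-\rho-\eta,1-\rho-\eta]$ and having mean $-\eta/Q$. For large $n$ we have $m\ge\alpha n/2$, so Hoeffding's inequality gives
\[
\Pr[Z(\vsigma)\ge0]\le\exp(-\alpha\eta^2Tn/Q^2).
\]

Let $H$ be the graph on $[n]$ that joins two variables when they lie in a common hyperedge, kept or not. This graph is fixed by our conditioning, and its degrees are less than $kT$. The random variable $Z(\vsigma)$ depends on $\vsigma$ only through the acyclic orientation that $\vsigma$ induces on $H$.

An acyclic orientation is determined by its out-degrees. Indeed, suppose two of them have the same out-degrees. The edges on which they differ, directed as in the first, have equal in-degree and out-degree at every vertex. If there were any such edges, they would contain a directed cycle. Hence $H$ has at most $(kT)^n$ acyclic orientations.

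Choose $T$ so that $\alpha\eta^2T/Q^2\ge1+\ln(kT)$. By a union bound over the orientations, the probability that $Z(\vsigma)\ge0$ for some $\vsigma$ is at most $e^{-n}$.
\end{proof}

\section{Streaming indistinguishability of $\cY$ and $\cN$}\label{sec:indist}

Call a function $g$ on $\Z_q^n$ \emph{$M$-invariant} if $g(\vb+\vh)=g(\vb)$ whenever $\vh$ is constant on each hyperedge of $M$. Every function of $M[\vb]$ is $M$-invariant. Put
\[
r_\ell=\sqrt{\frac{\ell}{25qn}} .
\]
The following lemma describes the effect of one round on one character.

\begin{lemma}[One round]\label{lem:round}
Let $0<\delta\le1$ and $N\le2^{\delta^2n}$. For each matching $M$, let $g^M_1,\dots,g^M_N:\Z_q^n\to[0,1]$ be $M$-invariant functions that sum to $1$. If $\vv\in\Z_q^n$ has weight $\ell$ and $0\le\theta\le\sqrt\delta$, then for a random matching $M$,
\[
\E_M\sum_{i=1}^N\sum_{\vu}\bigl|\widehat{g^M_i}(\vu)\bigr|\,\theta^{|\vu+\vv|}
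\;\le\;e^{\delta n\theta^2}\max\{C\theta,r_\ell\}^\ell .
\]
\end{lemma}

We first deduce Lemma~\ref{lem:indist} from it, and then prove it in Section~\ref{sec:round}.

\subsection{A recurrence for the Fourier mass: Proving Lemma~\ref{lem:indist}}

\begin{proof}[Proof of Lemma~\ref{lem:indist}]
Put $\gamma=1/(20T)$ and $\delta=\gamma^2C^{-2T}$. Let $\Alg$ have $N\le2^{\delta^2n}$ states. Let $g^M_{w,w'}(\vb)$ be the probability that $\Alg$ moves from state $w$ to state $w'$ on reading $M[\vb]$. For each $w$, the functions $(g^M_{w,w'})_{w'}$ satisfy the hypotheses of Lemma~\ref{lem:round}.

Let $f_{t,w}(\vb)$ be the probability that $\Alg$ is in state $w$ after $t$ rounds of $\cY$, given the shared coloring $\vb$. Since each round uses a fresh matching,
\begin{equation}\label{eq:evolve}
f_{t,w'}=\E_M\sum_w f_{t-1,w}\;g^M_{w,w'}
=\E_M\sum_w\sum_{\vu,\vv}\widehat{f_{t-1,w}}(\vv)\,\widehat{g^M_{w,w'}}(\vu)\,\chi_{\vu+\vv}.
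\end{equation}
Define
\[
W_t(\ell)=\sum_w\sum_{|\vv|=\ell}|\widehat{f_{t,w}}(\vv)|,\qquad
\Phi_t(\theta)=\sum_{\ell\ge0}W_t(\ell)\,\theta^\ell,\qquad
\Delta_t=\sum_{\ell\ge1}W_t(\ell)\,r_\ell^\ell .
\]
The functions $f_{0,w}$ are constants that sum to $1$, so $\Phi_0\equiv1$ and $\Delta_0=0$.

\medskip\noindent\emph{Step 1: the $\Delta_t$ bound the advantage.}
Let $\mu_t$ and $\nu_t$ be the distributions of the state after $t$ rounds of $\cY$ and $\cN$, viewed as row vectors. Thus $\mu_t(w)=\widehat{f_{t,w}}(\vzero)$ and $\mu_0=\nu_0$. Since $\cN$ uses a fresh coloring in each round, $\nu_t=\nu_{t-1}K$ for the stochastic matrix $K(w,w')=\E_M\widehat{g^M_{w,w'}}(\vzero)$. The constant term of \eqref{eq:evolve} reads
\[
\mu_t(w')=(\mu_{t-1}K)(w')+\sum_w\sum_{\vv\ne\vzero}\widehat{f_{t-1,w}}(\vv)\,\E_M\widehat{g^M_{w,w'}}(-\vv).
\]
Lemma~\ref{lem:round} with $\theta=0$ gives $\E_M\sum_{w'}|\widehat{g^M_{w,w'}}(-\vv)|\le r_\ell^\ell$ when $|\vv|=\ell$. So $\mu_t$ is within $\Delta_{t-1}$ of $\mu_{t-1}K$ in $\ell_1$ distance. A stochastic matrix does not increase $\ell_1$ distances, and hence
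\begin{equation}\label{eq:advantage}
\sum_w|\mu_T(w)-\nu_T(w)|\le\Delta_0+\dots+\Delta_{T-1}.
\end{equation}

\medskip\noindent\emph{Step 2: the recurrence.}
Let $0\le\theta\le\sqrt\delta$. By \eqref{eq:evolve}, the triangle inequality, and Lemma~\ref{lem:round},
\begin{align}
\Phi_t(\theta)
&\le\sum_w\sum_{\vv}|\widehat{f_{t-1,w}}(\vv)|\;\E_M\sum_{w'}\sum_{\vu}\bigl|\widehat{g^M_{w,w'}}(\vu)\bigr|\,\theta^{|\vu+\vv|}\notag\\
&\le e^{\delta n\theta^2}\sum_{\ell\ge0}W_{t-1}(\ell)\max\{C\theta,r_\ell\}^\ell
\;\le\;e^{\delta n\theta^2}\bigl(\Phi_{t-1}(C\theta)+\Delta_{t-1}\bigr).\label{eq:recurrence}
\end{align}

\medskip\noindent\emph{Step 3: $\Delta_t\le4\gamma$ for all $t<T$.}
We use induction on $t$. If $0\le\theta\le C^{-T}\sqrt\delta$, we may apply \eqref{eq:recurrence} at $\theta,C\theta,\dots,C^{t-1}\theta$. As $1+C^2+\dots+C^{2t-2}\le C^{2T}$, this gives
\[
\Phi_t(\theta)\le(1+\Delta_0+\dots+\Delta_{t-1})\,e^{C^{2T}\delta n\theta^2}\le2e^{C^{2T}\delta n\theta^2},
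\]
where the last step uses the inductive hypothesis.

For $1\le\ell\le\delta^2n$, take $\theta=C^{-T}\sqrt{\ell/(\delta n)}$, which is in the allowed range. The exponent above is then $\ell$, and $r_\ell/\theta\le\gamma/5$. Therefore
\[
W_t(\ell)\,r_\ell^\ell\le\Phi_t(\theta)\,(r_\ell/\theta)^\ell\le2e^\ell(\gamma/5)^\ell\le2\gamma^\ell .
\]

For $\ell>\delta^2n$, we have $N\le2^\ell$. Apply Lemma~\ref{lem:majorant} to the functions $f_{t,w}$, with $p=2$ and $P=\sum_{|\vv|=\ell}\chi_{\vv}$. Since $\|P\|_2^2\le\binom n\ell q^\ell\le(eqn/\ell)^\ell$, we get
\[
W_t(\ell)\,r_\ell^\ell\le\Bigl(\frac{2eqn}{\ell}\cdot\frac{\ell}{25qn}\Bigr)^{\ell/2}\le2^{-\ell}.
\]

Summing over $\ell$ gives $\Delta_t\le3\gamma+2^{1-\delta^2n}\le4\gamma$ for large $n$, which completes the induction.

\medskip
By \eqref{eq:advantage}, the total variation distance between $\mu_T$ and $\nu_T$ is at most $\frac12\cdot4\gamma T=1/10$.
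\end{proof}

\subsection{The effect of one round: Proving Lemma~\ref{lem:round}}\label{sec:round}

For a set $S\subseteq[n]$ and a matching $M$, call an element of $S$ \emph{lonely} if no hyperedge of $M$ contains both it and another element of $S$. In particular, elements of $S$ not covered by $M$ are lonely. Let $L(S,M)$ be the number of lonely elements.

\begin{lemma}[Lonely elements]\label{lem:lonely}
Let $|S|=\ell$, let $\theta>0$, and put $\lambda=\max\{\theta,k\sqrt{m\ell}/n\}$. For a random matching $M$, we have $\E_M\theta^{L(S,M)}\le(e^2\lambda)^\ell$.
\end{lemma}

\begin{proof}
The case $\ell=0$ is trivial, so let $\ell\ge1$. By symmetry, we may fix $M$ and choose $S$ uniformly among the $\binom n\ell\ge(n/\ell)^\ell$ sets of size $\ell$. For $y>0$, the following sum over all subsets factors over the uncovered variables and the hyperedges, and \eqref{eq:binom} bounds it:
\[
\sum_{S\subseteq[n]}y^{|S|}\theta^{L(S,M)}
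=(1+y\theta)^{n-km}\Bigl(1+ky\theta+\sum_{i\ge2}\binom kiy^i\Bigr)^m
\le\exp(ny\theta+k^2my^2).
\]
Take $y=\ell/(n\lambda)$, so that each term in the exponent is at most $\ell$. Keeping only the sets of size $\ell$, we see that the expectation is at most $(\ell/n)^\ell y^{-\ell}e^{2\ell}=(e^2\lambda)^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By continuity we may assume $\theta>0$. Let $p$ be the least even integer with $p\ge\delta/\theta^2$. Since $\delta/\theta^2\ge1$, we have $p\le2\delta/\theta^2$. Let $S$ be the support of $\vv$, and fix $M$ for the moment.

Let $\Lambda\subseteq\Z_q^k$ consist of the $Q$ vectors whose coordinates sum to zero. It contains no vector of weight $1$. Let $\Lambda_M$ consist of the $\vu\in\Z_q^n$ that vanish on the uncovered variables and have $\vu|_{\vj}\in\Lambda$ for all $\vj\in M$. If $g$ is $M$-invariant, then $\widehat g(\vu)=\chi_{\vu}(\vh)\,\widehat g(\vu)$ whenever $\vh$ is the indicator of a hyperedge or of an uncovered variable. So $\widehat g$ is supported on $\Lambda_M$, and Lemma~\ref{lem:majorant} gives
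\begin{equation}\label{eq:toP}
\sum_i\sum_{\vu}\bigl|\widehat{g^M_i}(\vu)\bigr|\,\theta^{|\vu+\vv|}\le N^{1/p}\|P\|_p,
\qquad\text{where}\quad P=\sum_{\vu\in\Lambda_M}\theta^{|\vu+\vv|}\chi_{\vu}.
\end{equation}

The function $P$ is a product. If $\ell_0$ elements of $S$ are uncovered, then
\[
P(\vb)=\theta^{\ell_0}\prod_{\vj\in M}P_{\vj}(\vb|_{\vj}),
\qquad\text{where}\quad P_{\vj}=\sum_{\va\in\Lambda}\theta^{|\va+(\vv|_{\vj})|}\chi_{\va}.
\]
The hyperedges are disjoint, so $\|P\|_p=\theta^{\ell_0}\prod_{\vj}\|P_{\vj}\|_p$. We bound each factor, using $\theta\le1$.
\begin{itemize}
\item If $\vj$ misses $S$, then $P_{\vj}=1+Y$, where $Y$ has mean zero and is real (as $\Lambda=-\Lambda$). Nonzero vectors of $\Lambda$ have weight at least $2$, so $|Y|\le Q\theta^2$. The binomial theorem and \eqref{eq:binom} give
\[
\E(1+Y)^p\le1+\sum_{i\ge2}\binom pi(Q\theta^2)^i\le e^{p^2Q^2\theta^4}.
\]
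Thus $\|P_{\vj}\|_p\le e^{pQ^2\theta^4}$.
\item If $\vj$ meets $S$ once, then $\va+\vv|_{\vj}\ne\vzero$ for all $\va\in\Lambda$, so $\|P_{\vj}\|_p\le Q\theta$.
\item If $\vj$ meets $S$ at least twice, then $\|P_{\vj}\|_p\le Q$.
\end{itemize}
Each lonely element contributes a factor $\theta$, and at most $\ell$ hyperedges meet $S$. So the bound in \eqref{eq:toP} is at most
\[
N^{1/p}\,e^{pQ^2\theta^4m}\cdot Q^\ell\,\theta^{L(S,M)} .
\]

By the choice of $p$,
\[
N^{1/p}\,e^{pQ^2\theta^4m}\le\exp\bigl((\ln2+2Q^2\alpha)\,\delta n\theta^2\bigr)\le e^{\delta n\theta^2},
\]
since $2Q^2\alpha\le1/4$. Finally, average over $M$. The parameters \eqref{eq:params} satisfy $e^2Q\le C$ and $Ck\sqrt{m\ell}/n\le r_\ell$, so Lemma~\ref{lem:lonely} gives $Q^\ell\,\E_M\theta^{L(S,M)}\le\max\{C\theta,r_\ell\}^\ell$.
\end{proof}

\begin{remark}
This section used the definition of $M[\vb]$ only through $M$-invariance. The argument therefore also proves the linear one-way lower bound for the IRMD game of \cite{CGS+22}, for any $q,k\ge2$ and the density $\alpha$ given by the formula in \eqref{eq:params}. The case $q=k=2$ is the game behind the Max-Cut lower bound of \cite{KK19}.
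\end{remark}

\end{document}
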